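# Identifying production functions with multidimensional productivity using expectations data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proxy methods for production functions, including the expectations-based method of Norris Keiller, de Paula and Van Reenen (2024), typically need a scalar productivity shock and variation in inputs that the proxy cannot predict. We show that neither is needed if decisions are Markov and firms' forecasts reveal their state through some unknown map. Productivity may have any dimension and enter an unknown technology nonseparably. Prices and demand may be unobserved, and neither choices nor forecasts need be rational. When input adjustment is subject to shocks, two survey waves identify each firm's own production function. When inputs are exact functions of the state, a smooth model with a stable, nonresonant steady state admits at most $\binom{n}{p}$ production functions, where $n$ is the dimension of the state and $p$ that of productivity. This bound is sharp. For inputs that are costly to adjust, the ambiguity disappears for almost every decision rule. Finally, the subjective distribution of sales alone generically reveals a state of any finite dimension.

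## 1 Introduction

Measures of markups, misallocation and technical change all start from the response of a firm's output to its inputs. Since Marschak and Andrews (1944), the main obstacle to recovering this response has been that firms choose inputs knowing things the econometrician does not.

Two families of methods address the problem. Dynamic panel estimators (Blundell and Bond 2000) difference out a linear productivity process. Proxy estimators (Olley and Pakes 1996, OP; Levinsohn and Petrin 2003; Ackerberg, Caves and Frazer 2015, ACF) infer productivity from an input choice. This inversion fails when other unobservables move that choice, and Doraszelski and Li (2025) reject it in Spanish and US data. Norris Keiller, de Paula and Van Reenen (2024, NPR) instead infer productivity from firms' expectations of their own output and inputs, which avoids inverting input demand.

Two difficulties remain. First, productivity in these methods is a single Hicks-neutral number, so firms using the same inputs have the same output elasticities. Existing ways around this restrict its dimension or impose first-order conditions.

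The second difficulty is functional dependence. A proxy that captures everything the firm knows tends to predict its inputs too, leaving no variation with which to trace out the technology (ACF; Gandhi, Navarro and Rivers 2020, GNR). NPR's identification theorem assumes that expectations do not predict current inputs perfectly. Yet if labor is costly to adjust, the forecast of next year's employment will typically reveal this year's. Bond and Söderbom (2005) argue that adjustment costs can themselves identify a Cobb-Douglas technology. However, Ackerberg, Frazer, Kim, Luo and Su (2023, AFKLS) show that timing restrictions can have several solutions even in linear models. We know of no result on how many solutions there are when the technology is unrestricted and productivity is multidimensional.

This paper addresses both difficulties. We treat forecasts as an unknown encoding of the firm's state, and ask when the dynamics of the data separate the exogenous part of that state from the part the firm has chosen. There are three main results.

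First, we give a necessary and sufficient condition for two survey waves to identify the exogenous state, and with it each firm's production function (Theorem 1). The condition holds under arbitrarily small optimization errors or random lumpy adjustment. The state may be infinite-dimensional.

Second, we allow inputs to be exact functions of the state. In smooth models with a stable, nonresonant steady state, the nonparametric identified set is then finite (Theorem 2). The data can leave open only one question: which eigenvalues of the steady state belong to productivity. Once that is answered, the production function is determined globally. The result covers gross output with frictionless materials and persistent unobserved prices or demand, and it uses no first-order condition.

Third, the exogenous state is point identified even under exact functional dependence if its law of motion has no continuous symmetry. For any nondegenerate law of motion, including a Gaussian autoregression, it is point identified for almost every decision rule (Theorem 3).

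The arguments borrow from several literatures. Using the conditional distribution of a proxy as a control is due to Nagasawa (2018). The condition in Theorem 1 is measurable separability, as in Florens, Heckman, Meghir and Vytlacil (2008). Theorem 2 is a nonlinear counterpart of the old problem of telling partial adjustment from serial correlation (Griliches 1967), and it rests on Sternberg's (1957) linearization theorem. Ahuja, Hartford and Bengio (2021) relate non-identification of latent states to symmetries of their dynamics.

Section 2 presents the model and the main results. Section 3 discusses what surveys must collect, including a case in which one cross-section suffices. Section 4 concludes. Longer proofs are in the Appendices.

## 2 Production Function Identification Using Firms' Forecasts

We observe a population of firms in periods $t=1,2$ and omit the firm index. Log output is

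$$y_t=f_t(v_t,\omega_t)+\epsilon_t,\qquad \mathbb E[\epsilon_t\mid v_t,s_t]=0, \tag{1}$$

where $v_t$ is the vector of inputs. The unobserved *exogenous state* $\omega_t$ collects productivity, input prices, demand and any other persistent exogenous influence on decisions. The function $f_t$ need not depend on all of its coordinates.

The observed vector $s_t=(x_t,r_t)$ has two parts. The *endogenous state* $x_t\in\mathbb R^d$ is what the firm carries into the next period, such as installed capital and its workforce. The *report* $r_t$ contains its forecasts, as numbers or as distributions, and may include current choices. All variables take values in Polish spaces, all maps are Borel, and statements about random variables and $\sigma$-fields hold up to null sets.

**Assumption 1 (Timing).** (i) The distribution of $\omega_2$ given $s_1$ is $Q(\cdot\mid\omega_1)$. (ii) $s_2$ is independent of $r_1$ given $(x_1,\omega_2)$.

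**Assumption 2 (Revealing reports).** $\omega_t=\Psi_t(s_t)$ for an unknown function $\Psi_t$.

**Assumption 3 (Persistence).** (i) The map $\omega\mapsto Q(\cdot\mid\omega)$ is one-to-one. (ii) $\omega_2$ is a function of $x_1$ and the conditional distribution of $\omega_1$ given $(x_1,\omega_2)$.

Assumption 1(ii) says that the past affects behavior only through the inherited state and today's conditions. Solutions of Markov decision problems have this property, as do rules of thumb with transitory errors. Section 3.1 gives conditions for Assumption 2.

Assumption 3 says that every part of the state is linked across periods. Suppose, for example, that $\omega_2=m(\omega_1)+\xi$ with $m$ one-to-one and $\xi\sim N(0,\Sigma)$, and that $m(\omega_1)$ given $x_1$ is not confined to a hyperplane. Conditioning on $\omega_2$ then tilts the distribution of $\omega_1$ by $\exp(m(\omega_1)^\top\Sigma^{-1}\omega_2)$, and the tilt determines $\omega_2$. Fixed effects can be added as constant coordinates.

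A *structure* is a collection $(f_t,\Psi_t,Q)$ for which (1) and Assumptions 1–3 hold under the distribution of the data. Tildes mark a structure other than the true one. We say that **the exogenous state is identified** if, in every structure, $\tilde\omega_t=\tau_t(\omega_t)$ for some functions $\tau_t$. In that case

$$\tilde f_t(v_t,\tau_t(\omega_t))=\mathbb E[y_t\mid v_t,s_t]=f_t(v_t,\omega_t).$$

All structures then assign almost every firm the same production function, at almost all input bundles used by firms with its exogenous state.

### 2.1 Identification with Shocks to Input Adjustment

The idea is to look backward. Among firms that inherited the same $x_1$, two have the same $\omega_2$ exactly when their current data lead to the same inference about last year's report.

**Lemma 1.** *Let $b$ be the conditional distribution of $r_1$ given $(x_1,s_2)$. In every structure, $\sigma(x_1,\omega_2)=\sigma(x_1,b)$.*

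*Proof.* Since $\omega_2$ is a function of $s_2$, Assumption 1(ii) shows that $b$ is the distribution of $r_1$ given $(x_1,\omega_2)$. It is therefore a function of $(x_1,\omega_2)$. Conversely, the image of $b$ under $\Psi_1(x_1,\cdot)$ is the distribution of $\omega_1$ given $(x_1,\omega_2)$. Together with $x_1$, it determines $\omega_2$ by Assumption 3(ii). ∎

**Theorem 1.** *The exogenous state is identified if and only if*

$$\sigma(x_1,\omega_2)\cap\sigma(s_2)=\sigma(\omega_2). \tag{2}$$

*Proof.* Suppose (2) holds. In any structure $\tilde\omega_2$ is a function of $s_2$. By Lemma 1 it is also a function of $(x_1,\omega_2)$, because $b$ depends only on the data. Hence $\tilde\omega_2=\tau_2(\omega_2)$. Conditioning on $s_1$ shows that $\tilde Q(\cdot\mid\tilde\omega_1)$ is the image of $Q(\cdot\mid\omega_1)$ under $\tau_2$. By Assumption 3(i), $\tilde\omega_1$ is a function of $\omega_1$.

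Suppose (2) fails. Take a real variable $c$ that is measurable with respect to the left side but not the right. Put $\tilde\omega_2=(\omega_2,c)$, let $\tilde\omega_1$ be the conditional distribution of $\tilde\omega_2$ given $s_1$, and set $\tilde Q(\cdot\mid\tilde\omega_1)=\tilde\omega_1$. Assumptions 1(i), 2 and 3(i) hold by construction. Each $\omega_t$ is a function of $\tilde\omega_t$, by Assumption 3(i) when $t=1$, and $\sigma(x_1,\tilde\omega_2)=\sigma(x_1,\omega_2)$. So (1) and Assumptions 1(ii) and 3(ii) carry over. But $\tilde\omega_2$ is not a function of $\omega_2$. ∎

**Corollary 1.** *The exogenous state is identified in either of the following cases.*

*(a) Optimization errors: $r_2$ is a function of $(x_2,\omega_2)$ and, given $\omega_2$, the pair $(x_1,x_2)$ has a density that is positive on a connected open set and zero elsewhere.*

*(b) Random lumpy adjustment: given $(x_1,\omega_2)$, with positive probability $s_2$ is drawn from a distribution $\nu(\cdot\mid\omega_2)$ that does not depend on $x_1$.*

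*Proof.* Let $\varphi(x_1,\omega_2)=\psi(s_2)$ be bounded, and condition on $\omega_2$. In case (a), one side depends only on $x_1$ and the other only on $x_2$. On each box inside the open set, both therefore equal a constant almost everywhere. The constants agree on overlapping boxes, and hence throughout the connected set. In case (b), $\varphi(x_1,\omega_2)=\int\psi\,d\nu(\cdot\mid\omega_2)$. In both cases (2) holds. ∎

These results need no monotonicity or stationarity, and the dimension of $\omega_t$ need not be known. They apply even when forecasts predict current inputs perfectly.

### 2.2 Identification under Functional Dependence

In the OP model, $x_2$ is an exact function of $(x_1,\omega_2)$. Condition (2) then fails, because capital itself could be called part of productivity. We now exclude this by requiring the endogenous state to vary across firms with the same exogenous state. Throughout, smooth means $C^\infty$.

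**Assumption 4 (Smooth structure).**

(i) $\omega_t\in\mathbb R^q$, and $Q(\cdot\mid\omega)$ has density $\exp\ell(\omega,\omega')$ with $\ell$ smooth.

(ii) $(x_1,\omega_1)$ lies in an open set $S\subset\mathbb R^{d+q}$ and has a positive density there. The sections $\{x:(x,\omega)\in S\}$ are connected. Write $X$ for the projection of $S$ on $\mathbb R^d$.

(iii) $x_2=\kappa(x_1,\omega_2,\eta)$, where $\kappa$ is smooth and the random vector $\eta$ is independent of $(x_1,\omega_1,\omega_2)$, with $0$ in its support. Moreover, $(\kappa(x,\omega',\eta),\omega')\in S$ for all $x\in X$, all $\omega'$ and all $\eta$ in that support.

(iv) In both periods $s_t=H(x_t,\omega_t)=(x_t,h(x_t,\omega_t))$. The map $H$ is a diffeomorphism from $S$ onto the manifold $\mathcal M$ of attainable observations, which is the same in all structures.

The leading case is $\eta\equiv0$. We write $\kappa(x,\omega')$ for $\kappa(x,\omega',0)$. Two smooth structures have the same $q$ and $X$, and are linked by a diffeomorphism

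$$\tilde H^{-1}\circ H(x,\omega)=(x,T(x,\omega)).$$

The exogenous state is identified among smooth structures if $T$ never depends on $x$.

**Lemma 2.** *Let $U(x,\omega')=T(\kappa(x,\omega'),\omega')$. Each $U(x,\cdot)$ is a diffeomorphism of $\mathbb R^q$, and for all $(x,\omega)\in S$ and all $\omega'$,*

$$\ell(\omega,\omega')=\tilde\ell\big(T(x,\omega),U(x,\omega')\big)+\log|\det D_{\omega'}U(x,\omega')|. \tag{3}$$

*Proof.* By Lemma 1, $\tilde\omega_2=T(\kappa(x_1,\omega_2,\eta),\omega_2)$ is a function of $(x_1,\omega_2)$. This pair has a positive density on $X\times\mathbb R^q$ and is independent of $\eta$. By continuity, $T(\kappa(x,\omega',\eta),\omega')$ is constant over the support of $\eta$, so $\tilde\omega_2=U(x_1,\omega_2)$. Symmetrically, $\omega_2=\tilde U(x_1,\tilde\omega_2)$ with $\tilde U$ smooth. By continuity, $U(x,\cdot)$ and $\tilde U(x,\cdot)$ are inverses. Equating the two expressions for the density of $\omega_2$ given $s_1$ gives (3) almost everywhere, and hence everywhere. ∎

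Now let *productivity* $a\in\mathbb R^p$ be the first $p$ coordinates of $\omega$. The remaining coordinates, such as prices and demand, affect decisions but not the technology. Taking $p=q$ imposes no exclusion.

**Assumption 5 (Central path).** (i) For each $\omega$, the equation $\nabla_\omega\ell(\omega,\omega')=0$ has exactly one solution $\omega'=g(\omega)$, and $g$ is smooth with nonsingular derivative. (ii) $f_t$ depends on $\omega$ only through $a$, and the first $p$ coordinates of $g(\omega)$ are a function $\gamma(a)$.

Part (i) holds if $\omega_2=m(\omega_1)+\xi$, with $Dm$ nonsingular and an independent innovation whose density has one critical point. Then $g$ is $m$ plus the mode of $\xi$. The condition on $g$ in part (ii) holds if productivity also follows its own Markov process. Its innovations may be correlated with those of prices and demand.

Along the central path, the state moves according to

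$$\Phi(x,\omega)=\big(\kappa(x,g(\omega)),\,g(\omega)\big).$$

Call a smooth self-map of an $n$-dimensional manifold *regular* if two conditions hold. First, all its orbits converge to one fixed point $s^*$. Second, the eigenvalues $\lambda_1,\dots,\lambda_n$ of its derivative at $s^*$, which we call its *roots*, are distinct and satisfy

$$0<|\lambda_j|<1,\qquad \lambda_j\ne\lambda_1^{\alpha_1}\cdots\lambda_n^{\alpha_n}\quad\text{for all integers }\alpha_i\ge0\text{ with }\textstyle\sum_i\alpha_i\ge2. \tag{4}$$

Among stable roots, these requirements exclude only a null set.

**Lemma 3.** *Let $\Phi$ be regular. Let $A$ be a smooth map into $\mathbb R^p$ with surjective derivative and connected level sets. Suppose $A\circ\Phi=\gamma\circ A$, where $\gamma$ is smooth with nonsingular derivative. Then the eigenvalues of $D\gamma(A(s^*))$ are $p$ of the roots of $\Phi$, and they determine the level sets of $A$.*

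This is a version of known uniqueness results for invariant foliations and Koopman eigenfunctions (Szalai 2020; Kvalheim and Revzen 2021). Appendix A gives a proof. We call the eigenvalues of $D\gamma$ at its fixed point the *productivity roots*.

**Theorem 2.** *Suppose the true structure satisfies Assumptions 4 and 5 and $\Phi$ is regular. Consider all structures satisfying Assumptions 4 and 5 with the same $p$. In each, the productivity roots are $p$ of the $d+q$ roots of $\Phi$. Two structures with the same productivity roots have the same productivity and production function, up to a one-to-one relabeling of $a$. The identified set therefore contains at most*

$$\binom{d+q}{p}$$

*production functions. The bound is attained for all $d\ge0$ and $q\ge p\ge1$.*

*Proof.* Differentiate (3) in $\omega$. Since $D_\omega T$ is nonsingular, the scores of $\ell$ and $\tilde\ell$ vanish together. Hence $\tilde g(T(x,\omega))=U(x,g(\omega))$, that is,

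$$T\circ\Phi=\tilde g\circ T.$$

Let $A$ consist of the first $p$ coordinates of $T$. Then $A\circ\Phi=\tilde\gamma\circ A$, and $D\tilde\gamma$ is nonsingular because $D\tilde g$ is block triangular. The map $A$ is onto $\mathbb R^p$ with surjective derivative, so $A(s^*)$ is the only fixed point of $\tilde\gamma$.

Viewed in $\tilde S$, each level set of $A$ projects by an open map onto $\mathbb R^{q-p}$ with connected fibers, by Assumption 4(ii)–(iii). It is therefore connected. By Lemma 3, the productivity roots determine which firms have equal productivity. Equation (1) then determines the production function as the regression of output on inputs and productivity. Appendix B shows that the bound is attained. ∎

The technology, the reports, the decision rule and the law of motion are all unknown functions, yet only a finite choice remains. Any prior information that makes this choice gives global point identification. It is enough, for example, to know that the productivity roots exceed the others in modulus.

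Frictionless inputs are covered to the extent that prices or demand move them at given productivity. With $d=0$ and $p=1$, the bound allows one spurious solution for each additional persistent shock. This is the number AFKLS construct in the linear model, so abandoning functional form adds nothing to it. If an input does not vary at all given productivity and the other inputs, GNR's non-identification result stands.

The ambiguity arises even in the simplest OP model. Let

$$y_t=\beta k_t+\omega_t+\epsilon_t,\qquad k_{t+1}=\lambda k_t+\theta\omega_t,\qquad \omega_{t+1}=\rho\omega_t+\xi_{t+1}.$$

With $\tilde\omega_t=\omega_t+(\lambda-\rho)k_t/\theta$, the same data satisfy

$$y_t=\Big(\beta-\frac{\lambda-\rho}{\theta}\Big)k_t+\tilde\omega_t+\epsilon_t,\qquad k_{t+1}=\rho k_t+\theta\tilde\omega_t,\qquad \tilde\omega_{t+1}=\lambda\tilde\omega_t+\xi_{t+1}.$$

If $(\lambda,\rho,\theta)=(0.8,0.7,0.5)$, a capital elasticity of $0.4$ cannot be told from one of $0.2$. Longer panels and rational forecasts do not help, and investment increases with productivity in both versions.

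The next result shows that this example is exceptional. A *symmetry* of $Q$ is a pair of smooth vector fields, $V\not\equiv0$ on an open set $O\subset\mathbb R^q$ and $W$ on $\mathbb R^q$, such that

$$V(\omega)\cdot\nabla_\omega\ell+W(\omega')\cdot\nabla_{\omega'}\ell+\operatorname{div}W(\omega')=0\quad\text{on }O\times\mathbb R^q. \tag{5}$$

In words, moving today's state along $V$ moves the distribution of tomorrow's along $W$.

Let $M(\omega,\omega')$ be the matrix with entries $\partial^2\ell/\partial\omega_i\partial\omega'_j$. Call $Q$ *nondegenerate* if, for every $w\in\mathbb R^q$, both $M(w,\cdot)$ and $M(\cdot,w)$ are nonsingular on dense sets. A Gaussian autoregression with a nonsingular coefficient matrix is nondegenerate, and translations are among its symmetries.

**Theorem 3.** *Consider structures satisfying Assumption 4, with $d\ge1$.*

*(i) If $Q$ has no symmetry, the exogenous state is identified for every decision rule.*

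*(ii) There is an integer $k$, depending only on $d$ and $q$, with the following property. Fix any nondegenerate $Q$, any smooth rule $\kappa_0$ and any smooth weight $\chi(x,\omega')>0$. For Lebesgue-almost every polynomial map $\pi:\mathbb R^{d+q}\to\mathbb R^d$ of degree at most $k$, the exogenous state is identified whenever the true structure has law of motion $Q$ and decision rule $\kappa_0+\chi\pi$.*

*Proof.* Define the $q\times d$ matrices

$$J=(D_\omega T)^{-1}D_xT,\qquad K=(D_{\omega'}U)^{-1}D_xU.$$

Fix $x$, let $V$ and $W$ be the $j$th columns of $J(x,\cdot)$ and $K(x,\cdot)$, and let $\partial_j$ denote differentiation in the $j$th coordinate of $x$. Write $\Lambda=\log|\det D_{\omega'}U|$. Since $\partial_jU=D_{\omega'}U\,W$, Jacobi's formula gives

$$\partial_j\Lambda=\operatorname{div}W+W\cdot\nabla_{\omega'}\Lambda.$$

By the chain rule and (3),

$$\partial_j\big[\tilde\ell(T,U)\big]=V\cdot\nabla_\omega\ell+W\cdot\nabla_{\omega'}(\ell-\Lambda).$$

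These two expressions sum to zero, because the left side of (3) is free of $x$. Thus $(V,W)$ satisfies (5) on $O=\{\omega:(x,\omega)\in S\}$.

If $Q$ has no symmetry, then $J\equiv0$. Since the sections of $S$ are connected, $T$ does not depend on $x$. This proves (i). Appendix C proves (ii). ∎

Theorem 3 needs no steady state, and its conditions restrict only the true structure. Competing structures may have any smooth law of motion and decision rule. Because $x_t$ ranges over an open set at each $\omega_t$, the theorem delivers firm-level elasticities for inputs that are state variables. It is a nonparametric form of the Bond–Söderbom argument that adjustment costs identify the technology.

### 2.3 Estimation

In two leading cases the results give explicit formulas.

Consider first Corollary 1(a), with $v_2=x_2$ and $r_t,\omega_t\in\mathbb R^q$. Define the regressions

$$\bar y(x,r)=\mathbb E[y_2\mid x_2=x,r_2=r],\qquad \bar r(x_1,x,r)=\mathbb E[r_1\mid x_1,x_2=x,r_2=r].$$

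**Proposition 1.** *Suppose $f_2$, $\Psi_2$ and $\mathbb E[r_1\mid x_1,\omega_2]$ are continuously differentiable. Wherever $(x_1,x_2,r_2)$ has a positive density nearby and $D_r\bar r$ is nonsingular, the firm's output elasticities are*

$$D_vf_2=D_x\bar y-D_r\bar y\,(D_r\bar r)^{-1}D_x\bar r. \tag{6}$$

*Proof.* As in Lemma 1, $\bar r$ depends on $(x,r)$ only through $\Psi_2$. Hence $(D_r\bar r)^{-1}D_x\bar r=(D_r\Psi_2)^{-1}D_x\Psi_2$. Differentiating $\bar y=f_2(x,\Psi_2(x,r))$ gives (6). ∎

Consistent estimates of these regression derivatives therefore give consistent elasticities. In a Gaussian log-linear model, (6) takes two OLS regressions.

Consider next Theorem 2 with $\eta\equiv0$. Given $x_1$, the observation $s_2$ lies on a $q$-dimensional surface. Its density there is stationary in $r_1$ at exactly one point, which is $\Phi$ expressed in observed coordinates. So $\Phi$ is known from the data. If productivity is scalar and its root $\rho$ exceeds the others in modulus, it is recovered up to relabeling by the rescaled long-horizon forecast

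$$\lim_{t\to\infty}\rho^{-t}\big(\Phi^t(s)-s^*\big), \tag{7}$$

computed in any chart at $s^*$. Appendix A proves this.

### 2.4 Comparison with Other Methods

Three features distinguish these results.

The first is the treatment of productivity. Doraszelski and Jaumandreu (2018) and Demirer (2022) allow two dimensions by using first-order conditions. Kasahara, Schrimpf and Suzuki (2023) allow finitely many technology types. Ackerberg, Hahn and Pan (2022) allow a nonseparable scalar shock when inputs are chosen before its innovation is seen. Utamaru (2026) recovers a scalar from three conditionally independent input demands, without a Markov assumption. Here productivity has any dimension, and inputs may respond to it immediately and suboptimally.

The second is the source of variation. Proxy control methods (Miao, Geng and Tchetgen Tchetgen 2018; Deaner 2018; Nagasawa 2018) tolerate noisy proxies and identify average effects. They require the treatment to vary given the confounder and covariates. Theorem 1 is close to them in spirit, whereas Theorems 2 and 3 apply when no such variation exists.

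The third is that latent states are compared across values of $x_t$ without a normalization. Hu and Shum (2012), for instance, fix this comparison through a known functional of an observable. For production functions the comparison is the object of interest, since relabeling $\omega$ differently at each $x$ changes the elasticities.

There are costs. We use the Markov property for distributions, not only for means, and every endogenous state must be observed. NPR do not need Assumption 1(ii), so the two sets of assumptions are not nested.

### 2.5 Accommodating Biased and Mismeasured Expectations

Forecasts need not be correct. Common over-extrapolation or a mistaken view of the technology only changes $\Psi_t$. Persistent firm-specific optimism is another coordinate of $\omega_t$ and may drive input choices. The report must then be rich enough to separate optimism from productivity, which may require including current choices in it.

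Classical measurement error can sometimes be removed beforehand. Let $Z_t=(y_t-\epsilon_t,v_t,s_t)$ be finite-dimensional and observed with an additive error $e_t$ that includes $\epsilon_t$. Suppose $e_1$, $e_2$ and $Z=(Z_1,Z_2)$ are independent and the errors have mean zero. Theorem 1 of Gassiat, Le Corff and Lehéricy (2022) identifies the distribution of $Z$ within the class satisfying two conditions:

- $\mathbb E e^{u\cdot Z}\le C\exp(C|u|^{\varrho})$ for all real $u$, for some $C$ and some $\varrho<2$.
- For no complex $u$ does $\mathbb E[e^{u\cdot Z_1}\mid Z_2]$ or $\mathbb E[e^{u\cdot Z_2}\mid Z_1]$ vanish identically.

Our theorems use only the distribution of $Z$, so they then allow every variable to be mismeasured. These conditions exclude Gaussian tails and exactly linear dynamics.

## 3 Data Requirements

### 3.1 Subjective Distributions

Assumption 2 might seem to require a separate question for each unobservable. The surveys catalogued by NPR, however, ask about distributions, and a single distribution is generically enough.

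Let $\zeta\in\mathbb R^{n_0}$ collect next period's arguments of $f$. Let $\mu_{x,\omega}$ be its subjective distribution, for $(x,\omega)$ in an open set $S\subset\mathbb R^{d+q}$. Firms regard $\epsilon$ as independent of $\zeta$, with a common distribution. Assume that $\omega\mapsto\mu_{x,\omega}$ is one-to-one for each $x$, and that $(x,\omega)\mapsto\mu_{x,\omega}$ is locally Lipschitz in the bounded Lipschitz metric.

Fix a Lipschitz function $f_0$. Let $\mathcal F=f_0+C^1_0(\mathbb R^{n_0})$, where $C^1_0$ is the Banach space of $C^1$ functions that vanish at infinity together with their gradients.

**Proposition 2.** *For every $f$ outside a meagre subset of $\mathcal F$, the following holds. If $f(\zeta)$ has no atoms under any $\mu_{x,\omega}$, then $x$ and the subjective distribution of $f(\zeta)+\epsilon$ determine $\omega$.*

The proof is in Appendix D. It follows the logic of generic embedding theorems (Takens 1981; Sauer, Yorke and Casdagli 1991). Atoms are absent if, for example, $\zeta$ has a density and $f$ is strictly increasing in one argument. The proposition supplies Assumption 2, while the smooth inverse in Assumption 4(iv) remains a regularity condition.

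### 3.2 A Single Cross-Section

The second wave serves to reveal the dynamics. If forecasts are consistent with the technology, they can do this themselves.

Let $y=f(v,a)+\epsilon$ with $n$ inputs, scalar $a$ and $\mathbb E[\epsilon\mid v,a]=0$. Let $f$ be smooth and strictly increasing in $a$, with positive derivative. Suppose $(v,a)$ lies in a connected open set, has a positive density there, and the sections of this set at each $a$ are connected. As before, the range of $(v,f(v,a))$ is common to all candidates.

Each firm reports a central scenario. It consists of inputs $\hat v$, a smooth function of $(v,a)$, and output

$$\hat y=f(\hat v,\gamma(a)),$$

where $\gamma$ is smooth and $\gamma'>0$. Under Cobb-Douglas technology, NPR's mean forecasts satisfy this equation.

**Corollary 2.** *If $(v,a)\mapsto(\hat v,\gamma(a))$ is a regular self-map, one cross-section of $(y,v,\hat v,\hat y)$ is compatible with at most $n+1$ production functions of this kind, up to relabeling. There is at most one for each root.*

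*Proof.* The scenario determines $a$, so $y^*=f(v,a)=\mathbb E[y\mid v,\hat v,\hat y]$ is identified. So is the map $\Phi:(v,y^*)\mapsto(\hat v,\hat y)$, which is regular. For any candidate, let $A(v,y^*)$ be the productivity it assigns. Then $A\circ\Phi=\tilde\gamma\circ A$, and Lemma 3 applies. ∎

This includes the case in which $\Phi$ is one-to-one, so that forecasts reveal all current inputs and NPR's rank condition fails.

## 4 Conclusion

When decisions are Markov and forecasts reveal the state, identifying the production function does not require scalar productivity, optimizing behavior or rational expectations. Shocks to input adjustment identify each firm's technology from two survey waves. Without such shocks, smooth models with a regular steady state leave only finitely many candidates, and for almost every decision rule the exogenous state is point identified.

These are population results, and we have not developed a sampling theory. Identification through Theorem 3 is likely to be weak near log-linear models. There it seems preferable to report all the candidates in Theorem 2, together with the view about persistence that selects each one.

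# Appendices

## A Proof of Lemma 3 and Formula (7)

We use the theorem of Sternberg (1957): a smooth map whose roots at a fixed point satisfy (4) is linear in suitable smooth coordinates near that point.

Let $\mathcal H(s)=\ker DA(s)$. Differentiating $A\circ\Phi=\gamma\circ A$, with $D\gamma$ nonsingular, gives

$$u\in\mathcal H(s)\iff D\Phi(s)u\in\mathcal H(\Phi(s)). \tag{8}$$

*At the fixed point.* The subspace $\mathcal H(s^*)$ is invariant under $L=D\Phi(s^*)$, and the map that $L$ induces on the quotient is similar to $D\gamma(A(s^*))$. The eigenvalues of $D\gamma(A(s^*))$ are thus $p$ of the roots. Let $I$ index the others. Since the roots are distinct, the complexification of $\mathcal H(s^*)$ is spanned by the eigenvectors indexed by $I$.

*Near the fixed point.* Use Sternberg's coordinates on a small neighborhood of $s^*=0$ that $L$ maps into itself. Let $z_1,\dots,z_n$ be the complex coordinates in the eigenbasis. On this neighborhood the complexification of $\mathcal H(s)$ is a graph,

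$$u_j=\sum_{i\in I}P_{ji}(s)u_i\qquad(j\notin I),$$

with $P$ smooth and $P(0)=0$. By (8),

$$\lambda_iP_{ji}(Ls)=\lambda_jP_{ji}(s).$$

The coefficient $c_\alpha$ of $z^\alpha$ in the Taylor series of $P_{ji}$ therefore satisfies $(\lambda_i\lambda^\alpha-\lambda_j)c_\alpha=0$. By (4), it vanishes for $|\alpha|\ge1$. Hence $|P_{ji}(s)|\le C_N|s|^N$ near $0$ for every $N$, and

$$|P_{ji}(s)|=|\lambda_i/\lambda_j|^t\,|P_{ji}(L^ts)|\le C_N|\lambda_i/\lambda_j|^t|L^ts|^N.$$

For large $N$, the right side tends to zero as $t\to\infty$. So $P=0$, and $I$ determines $\mathcal H$ near $s^*$.

*Globally.* Every orbit enters this neighborhood, so by (8) the set $I$ determines $\mathcal H$ everywhere. If two maps $A$ share $\mathcal H$, each has zero derivative along the connected level sets of the other. Their level sets coincide. ∎

For (7), let $\rho=\lambda_1$. Extend $z_1$ to the whole state space by $z_1=\rho^{-t}z_1\circ\Phi^t$ for large $t$. Since $\rho$ dominates the other roots, the limit in (7) is $z_1(s)$ times a fixed nonzero vector. Near $s^*$ we have $\ker Dz_1=\mathcal H$ because $P=0$, and (8) extends this everywhere. So $z_1$ is a function of the scalar $a$ with nonvanishing derivative, and is one-to-one in $a$. ∎

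## B Sharpness of the Bound in Theorem 2

Choose distinct numbers $\lambda_1,\dots,\lambda_d,\rho_1,\dots,\rho_q$ in $(0,1)$ that jointly satisfy (4). Let $G=\operatorname{diag}(\lambda_i)$ and $R=\operatorname{diag}(\rho_j)$, and let $B$ be the $d\times q$ matrix of ones. Take $S=\mathbb R^{d+q}$, a Gaussian initial distribution, a linear $H$, and

$$\omega_2=R\omega_1+\xi,\qquad x_2=Gx_1+B\omega_2,\qquad \xi\sim N(0,I).$$

With superscripts for coordinates, define the linear forms

$$z_i=x^i+\sum_{j=1}^q\frac{\rho_j}{\lambda_i-\rho_j}\,\omega^j\quad(i\le d),\qquad z_{d+j}=\omega^j\quad(j\le q).$$

Substitution shows that $z_i\circ\Phi=\lambda_iz_i$ and $z_{d+j}\circ\Phi=\rho_jz_{d+j}$.

Stack any $q$ of these forms as $\tilde\omega=C_xx+C_\omega\omega$, and let $\tilde R$ be the diagonal matrix of their roots. The determinant of $C_\omega$ is, up to sign, either $1$ or a square minor of the matrix $(\rho_j/(\lambda_i-\rho_j))$. Such minors are nonzero by Cauchy's determinant formula.

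Put $C=C_xB+C_\omega$. The eigenvector relations give $CR=\tilde RC_\omega$, so $C$ is nonsingular too. Moreover,

$$\tilde\omega_2=\tilde R\tilde\omega_1+C\xi,\qquad x_2=Gx_1+BC^{-1}(\tilde\omega_2-C_xGx_1).$$

Each choice of $q$ forms thus satisfies Assumptions 1–4 and 5(i). Any $p$ of the chosen forms follow their own central path.

Let the inputs $v$ consist of $x$ and $q-p$ further linear forms in $(x,\omega)$, and let $y-\epsilon$ be one more linear form. For any set $E$ of $p$ indices, the forms $(x,z_E)$ are linearly independent by the above. For generic further inputs, $(v,z_E)$ is therefore a basis for every $E$. Hence

$$y-\epsilon=\beta_E\cdot v+\delta_E\cdot z_E,$$

which is a production function with productivity $z_E$.

If $\beta_E=\beta_{E'}$ with $E\ne E'$, then $y-\epsilon$ lies in the proper subspace spanned by $v$ and $z_{E\cap E'}$. For a generic output form, the $\binom{d+q}{p}$ elasticity vectors are therefore distinct. ∎

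## C Proof of Theorem 3(ii)

We show that non-identification forces the Taylor coefficients of $\kappa$ into a null set that depends only on $Q$. Put $N=q^2+2q$ and choose $k$ with

$$\binom{d+q+k-1}{d+q}>2Nd\binom{d+k-1}{d}. \tag{9}$$

This is possible because the left side has higher degree in $k$.

*Step 1: a differential equation for the decision rule.* Differentiating $U(x,\omega')=T(\kappa(x,\omega'),\omega')$ gives

$$D_xU=D_xT\,D_x\kappa,\qquad D_{\omega'}U=D_\omega T+D_xT\,D_{\omega'}\kappa.$$

Therefore

$$J(\kappa(x,\omega'),\omega')\,\big[D_x\kappa-D_{\omega'}\kappa\,K(x,\omega')\big]=K(x,\omega'). \tag{10}$$

*Step 2: $J$ and $K$ have finite expansions.* Corresponding columns $(V,W)$ of $J(x,\cdot)$ and $K(x,\cdot)$ satisfy (5). Differentiating (5) in $\omega$ and in $\omega'$ yields

$$MW=-(DV)^\top\nabla_\omega\ell-(\nabla^2_\omega\ell)V, \tag{11}$$

$$M^\top V=-(DW)^\top\nabla_{\omega'}\ell-(\nabla^2_{\omega'}\ell)W-\nabla\operatorname{div}W. \tag{12}$$

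Suppose identification fails, so that $J\not\equiv0$ for some structure. By (12) and nondegeneracy, $K\not\equiv0$. Choose a rational point $z=(x^0,w)$ with $K(z)\neq0$. By (10), some entry $J_{ij}(\kappa(z),w)$ is nonzero. Choose rational points $\bar\omega$ and $\bar\omega'$ such that $(x^0,\bar\omega)\in S$ and both $M(\bar\omega,w)$ and $M(w,\bar\omega')$ are nonsingular.

Set $\omega=\bar\omega$ in (11). Near $w$, this expresses $W$ as a linear combination of fixed smooth vector fields, with the entries of $V(\bar\omega)$ and $DV(\bar\omega)$ as coefficients. Setting $\omega'=\bar\omega'$ in (12) does the same for $V$, with the entries of $W$, $DW$ and $\nabla\operatorname{div}W$ at $\bar\omega'$ as coefficients. Thus

$$K(x,\omega')=E(\omega')\theta(x)\ \text{ near }z,\qquad J(x,\omega)=F(\omega)\alpha(x)\ \text{ near }(\kappa(z),w).$$

The smooth $q\times N$ matrices $E$ and $F$ depend only on $\ell$, $\bar\omega$ and $\bar\omega'$. The smooth $N\times d$ matrices $\theta$ and $\alpha$ depend on the competing structure, but they are functions of only $d$ variables.

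*Step 3: counting derivatives.* Let $\partial_1$ denote differentiation in the first coordinate of $x$. Since $J_{ij}\ne0$, the $(i,1)$ entry of (10) can be solved near $z$ as

$$\partial_1\kappa_j=\Gamma\big(\omega',\ \alpha(\kappa),\ \theta(x),\ (\partial_1\kappa_{j'})_{j'\ne j},\ D_{\omega'}\kappa\big).$$

The function $\Gamma$ is determined by $E$, $F$, $i$ and $j$, and is smooth on the open set where $(F\alpha)_{ij}\neq0$.

Differentiate this equation up to $k-1$ times. Every derivative of $\kappa_j$ on the right has order at most $k$ and contains fewer factors $\partial_1$ than the one on the left. By induction on the number of these factors, each derivative of $\kappa_j$ at $z$ that has order at most $k$ and contains $\partial_1$ is a fixed smooth function of:

- the remaining derivatives of $\kappa$ at $z$, of orders $0$ to $k$;
- the derivatives of $\alpha$ at $\kappa(z)$ and of $\theta$ at $x^0$, of orders $0$ to $k-1$.

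The number of derivatives so determined is the left side of (9). The number of parameters in the second group is the right side. The vector of derivatives of $\kappa$ at $z$ up to order $k$ therefore lies in the smooth image of an open set of lower dimension, which is a null set.

*Step 4: conclusion.* Let $\mathcal N_z$ be the union of these null sets over all $i,j$ and all rational $\bar\omega,\bar\omega'$ for which the two matrices $M$ are nonsingular. It is null and depends only on $\ell$ and $z$.

Since $\chi(z)>0$, the map from $\pi$ to the derivatives of $\kappa_0+\chi\pi$ at $z$ up to order $k$ is an affine bijection. Hence, for almost every $\pi$, these derivatives avoid $\mathcal N_z$ at every rational $z\in X\times\mathbb R^q$. For such $\pi$, identification cannot fail. ∎

## D Proof of Proposition 2

Let $z=(x,\omega,\omega^\circ)$ range over the open set of triples with $(x,\omega),(x,\omega^\circ)\in S$ and $\omega\ne\omega^\circ$. Put $\sigma_z=\mu_{x,\omega}-\mu_{x,\omega^\circ}$, which is nonzero, and let $N=d+2q+1$. Choose distinct positive numbers $t_1,\dots,t_N$ at which the characteristic function of $\epsilon$ does not vanish. Define

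$$\Delta_j(f,z)=\int\sin(t_jf)\,d\sigma_z,\qquad j=1,\dots,N.$$

If the two states in $z$ give the same distribution of output, then $\Delta(f,z)=0$.

Say that $(f,z)$ has *full rank* if, for some $\varphi_1,\dots,\varphi_N\in C^1_0$, the matrix

$$D_{jk}(f,z)=\int t_j\cos(t_jf)\,\varphi_k\,d\sigma_z$$

is nonsingular. If there are no such functions, some nontrivial sum $\sum_jc_j\cos(t_jf)$ vanishes $|\sigma_z|$-almost everywhere. A nontrivial trigonometric sum has countably many zeros, so $f(\zeta)$ then has an atom under $\mu_{x,\omega}$ or $\mu_{x,\omega^\circ}$. It therefore suffices to show that the set of $f$ with $\Delta(f,z)=0$ at some full-rank pair is meagre.

At a full-rank pair, recombine the $\varphi_k$ so that $D=I$. By continuity there are closed balls $\mathcal A$ and $\mathcal B$ around its two components, and a number $\delta>0$, such that

$$\|D(f+\theta\cdot\varphi,z)-I\|\le\tfrac12\qquad\text{for }f\in\mathcal A,\ z\in\mathcal B,\ |\theta|\le\delta.$$

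Since $\mathcal B$ is compact, the set $\mathcal E=\{f\in\mathcal A:\Delta(f,z)=0\text{ for some }z\in\mathcal B\}$ is closed.

Fix $f\in\mathcal A$ and write $\Delta(\theta,z)$ for $\Delta(f+\theta\cdot\varphi,z)$. Its derivative in $\theta$ is $D$, and it is Lipschitz in $z\in\mathcal B$ uniformly over $|\theta|\le\delta$. If $\Delta(\theta,z)=\Delta(\theta',z')=0$, then

$$\tfrac12|\theta-\theta'|\le|\Delta(\theta,z)-\Delta(\theta',z)|=|\Delta(\theta',z')-\Delta(\theta',z)|\le C|z-z'|.$$

Such $\theta$ therefore form a Lipschitz image of a subset of $\mathbb R^{N-1}$, which is null in $\mathbb R^N$. So $\mathcal E$ has empty interior.

Finally, $\mathcal F$ is separable, so countably many sets $\mathcal A\times\mathcal B$ cover all full-rank pairs. The union of the corresponding sets $\mathcal E$ is meagre. ∎
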